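\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\ant}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\up}{{\uparrow}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mod}{Mod}

\title[Clifford theory]{Clifford theory for arbitrary extensions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
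We prove the Clifford correspondence for every extension of Hopf algebras, with no assumption of cocentrality, semisimplicity or finite dimension. The stabilizer of a simple module whose endomorphism ring has centre the ground field is a coideal subalgebra, and we determine when it is a Hopf subalgebra. For all other simple modules the correspondence holds with an endomorphism ring in place of the stabilizer, and an example shows that this change is necessary.
\end{abstract}

\maketitle

\section*{Introduction}

Clifford showed in \cite{Cl} that an irreducible representation of a group which contains an irreducible representation $M$ of a normal subgroup is induced from the inertia group of $M$. Dade \cite{Da} carried this over to graded rings. Blattner \cite{Bl} treated ideals of Lie algebras, where $M$ may be infinite dimensional but has to be absolutely simple (see also \cite[\S5.3]{Di}). For a Hopf Galois extension, Schneider \cite{S2} attached to $M$ a stabilizer subcoalgebra, which is a Hopf subalgebra in the pointed cocommutative case but not in general. The correspondence was obtained for stable modules in \cite{S2,VZ}, and for finite dimensional cocommutative Hopf algebras in \cite{W1}. For normal extensions of semisimple algebras it always holds \cite{Ri,W2}, but the stabilizers used there are not unique and take no account of a comultiplication.

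The work closest to ours is that of Burciu \cite{B2}. It concerns an extension
\begin{equation}\label{ext}
\begin{CD}k @>>> B @>>> A @>\pi>> H @>>> k\end{CD}
\end{equation}
of semisimple Hopf algebras over an algebraically closed field of characteristic zero. Burciu associates to a simple $B$-module $M$ a Hopf subalgebra $Z$ of $A$, and asks whether induction from $Z$ to $A$ is a bijection between the simple modules containing $M$. He gives a numerical criterion for this. He proves that the answer is positive for cocentral extensions, that is, when $H^*\subset\cZ(A^*)$, and shows by an example that it is negative in general. The later papers \cite{DKSS,Ch2} study the constituents of restricted representations for compact and for linearly reductive quantum groups.

Here we prove a Clifford correspondence for all extensions \eqref{ext}. The field $k$ is arbitrary, and neither the Hopf algebras nor the modules need be finite dimensional or semisimple. As is customary, bijectivity of the antipodes and faithful flatness of $A$ over $B$ are part of the definition of an extension. Suppose first that the centre of $\End_B(M)$ is $k$. We construct a Hopf subalgebra $K$ of $H$ for which the left coideal subalgebra
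$$S=\{a\in A\mid a_1\ot\pi(a_2)\in A\ot K\}$$
plays the part of the inertia group: \emph{induction is a bijection from the simple $S$-modules containing $M$ onto the simple $A$-modules containing $M$} (Theorem \ref{main}). The bijection comes from an equivalence of categories, whose inverse takes the $M$-socle.

Burciu's $Z$ is the largest subcoalgebra of $S$, and induction from $Z$ is an equivalence exactly when $Z=S$ (Theorem \ref{hopf}). In \cite{B2} such a comparison is made when $H$ is a group algebra. We also show that $Z=S$ as soon as
$$\cZ(H^*)\subset \cZ(A^*)$$
(Theorem \ref{centre}). This weakens the hypothesis of cocentrality, and it holds for every extension in which $B$ has trivial Hopf centre.

The condition on $\End_B(M)$ cannot be omitted from Theorem \ref{main}. With no condition on $M$ we prove that the simple $A$-modules containing $M$ correspond bijectively to the simple modules over $\End_A(A\ot_BM)^{\op}$ (Theorem \ref{dade}). This was known for graded rings \cite{Da,GN} and for semisimple algebras \cite{W2}. As in the case of infinite groups, these results say nothing about simple $A$-modules having no simple $B$-submodule.

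The proofs rest on the fact that $H$ coacts on $A$ from both sides with the same coinvariants. One coaction defines the conjugates of $M$, and the other controls their socles. The method was suggested by the semisimple case. There an extension gives an exact factorization of fusion categories \cite{Sg,Ge}, and the fusion rules of such factorizations are governed by groups \cite{MPP}. We use none of these results.

Section \ref{s1} collects the facts on Galois extensions that we need. Conjugate modules and Theorem \ref{dade} are the subject of Section \ref{s2}. The stabilizer and the Clifford correspondence are treated in Section \ref{s3}, and Section \ref{s4} compares $S$ with $Z$. Section \ref{s5} contains two counterexamples.

We write $\Delta(a)=a_1\ot a_2$, $\eps$ and $\ant$ for the comultiplication, counit and antipode. Right and left coactions are written $\rho(x)=x_0\ot x_1$ and $\lambda(x)=x_{-1}\ot x_0$. The centre of an algebra $R$ is $\cZ(R)$, and $|V|=\dim_kV$. Modules are left modules unless otherwise stated. If $M$ is a simple $B$-module, the \emph{$M$-socle} $N_M$ of a $B$-module $N$ is the sum of its submodules isomorphic to $M$. We say that $N$ \emph{contains} $M$ if $N_M\neq0$, and that $N$ is \emph{$M$-isotypic} if $N_M=N$. For other terminology see \cite{Mo}.

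\section{Normal Hopf subalgebras}\label{s1}

Let $B$ be a normal Hopf subalgebra of $A$. Then $AB^+=B^+A$ is a Hopf ideal, where $B^+=B\cap\ker\eps$. Put $H=A/AB^+$ and write $\bar a=\pi(a)$ for the image of $a$ in $H$. We call \eqref{ext} an \emph{extension of Hopf algebras} if the antipodes of $A$ and $B$ are bijective and $A$ is faithfully flat over $B$. The antipode shows that the side is immaterial, and the antipode of $H$ is then bijective too. Faithful flatness is automatic, for instance, when $B$ is finite dimensional \cite{S3}, or when $A$ is commutative or cocommutative \cite{Ta}, pointed \cite{Ra} or cosemisimple \cite{Ch1}.

\subsection{Bi-Galois extensions}
Only the following properties of \eqref{ext} are used in Sections \ref{s2} and \ref{s3}.

\begin{defn}
Let $L$ and $H$ be Hopf algebras with bijective antipodes. Let $A$ be an algebra with commuting coactions $\lambda:A\to L\ot A$ and $\rho:A\to A\ot H$ that are algebra maps. We say that $B\subset A$ is \emph{bi-Galois} if $B={}^{\co L}A=A^{\co H}$, if $A$ is faithfully flat over $B$ on both sides, and if the maps
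\begin{align*}
A\ot_BA&\to A\ot H,& a\ot a'&\mapsto aa'_0\ot a'_1,\\
A\ot_BA&\to L\ot A,& a\ot a'&\mapsto a'_{-1}\ot aa'_0
\end{align*}
are bijective.
\end{defn}

An extension of Hopf algebras is bi-Galois with $L=H$, $\lambda(a)=\bar a_1\ot a_2$ and $\rho(a)=a_1\ot\bar a_2$. Indeed, the two maps have the inverses
$$a\ot\bar c\mapsto a\ant(c_1)\ot c_2,\qquad \bar c\ot a\mapsto a\ant^{-1}(c_2)\ot c_1 .$$
An element $a$ that is coinvariant on either side therefore satisfies $1\ot a=a\ot1$ in $A\ot_BA$, and it lies in $B$ by faithful flatness.

A faithfully flat Galois extension over a cocommutative Hopf algebra is bi-Galois too, with $\lambda$ the flip of $\rho$. Thus strongly graded algebras are also covered.

\subsection{Results on Hopf Galois extensions}
Until the end of Section \ref{s3}, $B\subset A$ is a bi-Galois extension. Let ${}_A\M^H$ be the category of $A$-modules $X$ with a right $H$-coaction such that $\rho(ax)=a_0x_0\ot a_1x_1$. Schneider's theorem \cite[Theorem I]{S1} states that, for a faithfully flat Galois extension over a Hopf algebra with bijective antipode, the functors
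$$N\mapsto A\ot_BN,\qquad X\mapsto X^{\co H}$$
are inverse equivalences between $B$-modules and ${}_A\M^H$. Applied to $L^{\mathrm{cop}}$, it gives the same statement for the left-handed category ${}_A^L\M$.

If $X\in{}_A\M^H$ and $W$ is a right $H$-comodule, then $X\ot W\in{}_A\M^H$, with $A$ acting on $X$ and with the diagonal coaction. For a right comodule $W$ and a subcoalgebra $C\subset H$ put $W(C)=\rho^{-1}(W\ot C)$.

\begin{lemma}\label{gal}
Let $N$ be a $B$-module, $X=A\ot_BN$, and $C$ a subcoalgebra of $H$. The following maps are bijective:
\begin{enumerate}
\item $X(C)\to(X\ot\ant(C))^{\co H}$, \ $x\mapsto x_0\ot\ant(x_1)$;
\item $A\ot_BX(C)\to X\ot C$, \ $a\ot x\mapsto ax_0\ot x_1$;
\item the natural map $A(C)\ot_BN\to X(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $x_0\ot\ant(x_1)$ of $X\ot H$ is coinvariant. Conversely, if $\sum x^i\ot h^i$ is coinvariant, then $\sum x^i_0\ot x^i_1h^i=x\ot1$ with $x=\sum\eps(h^i)x^i$. The map $y\ot h\mapsto y_0\ot y_1h$ has inverse $y\ot h\mapsto y_0\ot\ant(y_1)h$, so $\sum x^i\ot h^i=x_0\ot\ant(x_1)$. This proves (1).

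Statement (2) follows from (1) and Schneider's theorem for the object $X\ot\ant(C)$.

Finally, apply $A\ot_B-$ to the map in (3) and compose with (2). The result is the bijection (2) for the module $B$, tensored over $B$ with $N$. So (3) follows from faithful flatness.
\end{proof}

\section{Conjugate modules}\label{s2}

Let ${}_B\M^H$ and ${}^L_B\M$ be the categories of $B$-modules with a $B$-linear right $H$-coaction, respectively a $B$-linear left $L$-coaction. For $Y\in{}_B\M^H$ we give $A\ot_BY$ the commuting coactions
$$\lambda(a\ot y)=a_{-1}\ot(a_0\ot y),\qquad\rho(a\ot y)=(a_0\ot y_0)\ot a_1y_1,$$
and we put $\Psi(Y)=(A\ot_BY)^{\co H}$.

\begin{prop}\label{psi}
The functor $\Psi$ is an equivalence ${}_B\M^H\to{}^L_B\M$. Multiplication is an isomorphism of $A$-modules $A\ot_B\Psi(Y)\to A\ot_BY$, natural in $Y$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the category of $A$-modules with commuting coactions of $L$ and $H$ which make them objects of both ${}^L_A\M$ and ${}_A\M^H$.

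For $X\in\mathcal X$ the $B$-module $X^{\co H}$ is an $L$-subcomodule. Its coaction is $B$-linear because $B={}^{\co L}A$. Conversely, if $Y'\in{}^L_B\M$, then $A\ot_BY'\in\mathcal X$, with the diagonal left coaction and with the right coaction coming from $A$. The isomorphisms $Y'\to(A\ot_BY')^{\co H}$ and $A\ot_BX^{\co H}\to X$ of Schneider's theorem are $L$-colinear. Hence $X\mapsto X^{\co H}$ is an equivalence $\mathcal X\to{}^L_B\M$.

Exchanging the two coactions, we see that $Y\mapsto A\ot_BY$ is an equivalence ${}_B\M^H\to\mathcal X$. The composite of these two equivalences is $\Psi$. The last assertion is the isomorphism $A\ot_BX^{\co H}\to X$ for $X=A\ot_BY$.
\end{proof}

Fix a simple $B$-module $M$ and put
$$T=A\ot_BM,\qquad D=\End_B(M)^{\op},\qquad E=\End_A(T)^{\op}.$$
Thus $T$ is an $(A,E)$-bimodule, $D\subset E$, and $M\cong1\ot M=T^{\co H}$. The \emph{conjugate} of $M$ by a right $H$-comodule $W$ is the $B$-module
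$${}^WM=\Psi(M\ot W)=(T\ot W)^{\co H}.$$
By Lemma \ref{gal}(1), $T\cong{}^HM$ as $B$-modules.

\subsection{On the conjugate modules}

\begin{lemma}\label{simple}
A simple object $Y$ of ${}^L_B\M$ is, as a $B$-module, a finite direct sum of copies of one simple module.
\end{lemma}

\begin{proof}
Any nonzero finite dimensional subcomodule generates $Y$ over $B$. So $Y$ is finitely generated and has a simple quotient $p:Y\to M'$. The map $(\id\ot p)\lambda:Y\to L\ot M'$ is a nonzero morphism in ${}^L_B\M$, hence is injective. Thus $Y$ is $M'$-isotypic.
\end{proof}

In the next proposition $\up$ denotes the exact functor $A\ot_B-$.

\begin{prop}\label{split}
Let $W$ be a finite dimensional right $H$-comodule, and let $N$ be a subquotient of the $B$-module ${}^WM$.
\begin{enumerate}
\item $N$ has finite length. For each composition factor $M'$ there are integers $a,b\geq1$ with $(M'\up)^a\cong T^b$ as $A$-modules.
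\item For every submodule $N'\subset N$, the $A$-module $N'\up$ is a direct summand of $N\up$.
\end{enumerate}
\end{prop}

\begin{proof}
As a $B$-module, $M\ot W$ is a finite direct sum of copies of $M$. So it has a composition series $0=Y_0\subset\dots\subset Y_n=M\ot W$ in ${}_B\M^H$. This series splits over $B$, and $Y_i/Y_{i-1}\cong M^{b_i}$ as $B$-modules, for some $b_i\geq1$.

Put $P={}^WM$ and $P_i=\Psi(Y_i)$. By Proposition \ref{psi} and Lemma \ref{simple}, $P_i/P_{i-1}\cong M_i^{a_i}$ for a simple $B$-module $M_i$ and some $a_i\geq1$. Moreover $(M_i\up)^{a_i}\cong(Y_i/Y_{i-1})\up\cong T^{b_i}$. This proves (1).

Proposition \ref{psi} also identifies the inclusion $P_{i-1}\up\subset P_i\up$ with $Y_{i-1}\up\subset Y_i\up$, which splits over $A$. Choose $A$-submodules $X_i$ with $P_i\up=X_1\oplus\dots\oplus X_i$, and identify $X_i$ with $(P_i/P_{i-1})\up$ by the projection.

Let $Q\subset P$ be any $B$-submodule and put $Q_i=Q\cap P_i$. Since $P_i/P_{i-1}$ is semisimple, there is a $B$-linear retraction $r_i:P_i/P_{i-1}\to Q_i/Q_{i-1}$. Consider the $A$-linear map
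$$r=\bigoplus_i r_i\up:\ P\up=\bigoplus_iX_i\longrightarrow\bigoplus_i(Q_i/Q_{i-1})\up .$$
It sends $Q_i\up$ into the first $i$ summands, and its $i$-th component on $Q_i\up$ is the canonical projection. By induction on $i$, it maps $Q_i\up$ bijectively onto the sum of the first $i$ summands. So $r$ is bijective on $Q\up$, and $Q\up$ is a direct summand of $P\up$.

For (2), write $N=Q'/Q''$ and $N'=Q/Q''$ with $Q''\subset Q\subset Q'\subset P$. A retraction of $P\up$ onto $Q\up$ is the identity on $Q''\up$. Its restriction to $Q'\up$ therefore induces a retraction $N\up\to N'\up$.
\end{proof}

\subsection{Clifford theory for an arbitrary simple module}
For an algebra $R$ with $B\subset R\subset A$, let $\Mod(R|M)$ be the category of $R$-modules that are generated by their $M$-socle. These are the quotients of direct sums of copies of $R\ot_BM$. Let $\Irr(R|M)$ be the set of isomorphism classes of simple $R$-modules containing $M$.

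\begin{thm}\label{dade}
Let $B\subset A$ be bi-Galois and let $M$ be any simple $B$-module. Then $\Mod(A|M)$ is closed under submodules, and $T$ is a projective generator of it. The functors $\Hom_B(M,-)$ and $T\ot_E-$ are inverse equivalences between $\Mod(A|M)$ and the category of all $E$-modules. In particular they give a bijection between $\Irr(A|M)$ and the isomorphism classes of simple $E$-modules.
\end{thm}

\begin{proof}
Let $\sigma[T]$ be the category of subquotients of direct sums of copies of the $A$-module $T$. As a $B$-module, such a direct sum is the conjugate of $M$ by a direct sum of copies of $H$. It is therefore the directed union of conjugates ${}^WM$ with $W$ finite dimensional. So Proposition \ref{split} applies to every finitely generated $B$-submodule of an object of $\sigma[T]$.

We show that $T$ is projective in $\sigma[T]$. Let $p:X\to X'$ be a surjection in $\sigma[T]$ and let $f:T\to X'$ be $A$-linear. The $B$-module $\bar N=f(1\ot M)$ is cyclic, so $\bar N=p(N)$ for a cyclic $B$-submodule $N\subset X$. By Proposition \ref{split}(2), the surjection $A\ot_BN\to A\ot_B\bar N$ has an $A$-linear section. The composite
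$$T=A\ot_BM\longrightarrow A\ot_B\bar N\longrightarrow A\ot_BN\longrightarrow X$$
lifts $f$.

Next let $X$ be a nonzero object of $\sigma[T]$. By Proposition \ref{split}(1), it has a simple $B$-submodule $M'$ with $(A\ot_BM')^a\cong T^b$ for some $a,b\geq1$. Since $\Hom_A(A\ot_BM',X)\neq0$, we get $\Hom_A(T,X)\neq0$.

For any $X\in\sigma[T]$, each map $T\to X/AX_M$ lifts to $X$ and is therefore zero. By the previous paragraph $X=AX_M$. Hence $\sigma[T]=\Mod(A|M)$, and $T$ is a projective generator.

As $T$ is finitely generated, the exact functor $\Hom_A(T,-)=\Hom_B(M,-)$ commutes with direct sums. Consider its adjunction with $T\ot_E-$. The unit is bijective at $E$, and the counit is bijective at $T$. Using presentations by direct sums of copies of $E$ and of $T$, we see that they are always bijective. Finally, the simple objects of $\Mod(A|M)$ are the simple $A$-modules containing $M$, because the category is closed under submodules.
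\end{proof}

\section{Stabilizers}\label{s3}

Throughout this section we assume that one of the following holds:
\begin{equation}\label{C}\tag{C}
\cZ(D)=k,\quad\text{or}\quad\text{$H$ is a direct sum of matrix coalgebras over $k$.}
\end{equation}
By Schur's lemma, the first alternative holds when $k$ is algebraically closed and $\dim_kM$ is smaller than the cardinality of $k$. This covers all finite dimensional $M$ over such a field, and all $M$ if $k=\mathbb C$ and $B$ is countably generated. The second alternative holds for group algebras, and for cosemisimple $H$ over an algebraically closed field.

\subsection{On the stabilizer}

\begin{lemma}\label{socle}
There is a unique subcoalgebra $K$ of $H$ with $T_M=T(K)$. If $U=\ant(K)$, then $({}^WM)_M={}^{W(U)}M$ for every right $H$-comodule $W$.
\end{lemma}

\begin{proof}
The $M$-socle of an object of ${}^L_B\M$ is a subobject, because the coaction is $B$-linear. It is also stable under all endomorphisms. By Proposition \ref{psi}, $({}^HM)_M=\Psi(Y)$ for a subobject $Y$ of $M\ot H$ that is stable under all endomorphisms of $M\ot H$ in ${}_B\M^H$. Thus $Y$ is stable under the following operators:
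\begin{itemize}
\item the actions of $B$ and of $\End_B(M)$ on $M$;
\item the maps $h\mapsto h_1f(h_2)$ for $f\in H^*$, as $Y$ is a subcomodule;
\item the maps $h\mapsto f(h_1)h_2$ for $f\in H^*$, as these are right colinear.
\end{itemize}

Suppose that $\cZ(D)=k$. Then $M$ is a simple module over $B\ot\End_B(M)$ with endomorphism ring $k$. So $Y=M\ot U$ for a subspace $U\subset H$.

Suppose instead that $H=\bigoplus C_i$ with matrix coalgebras $C_i$. The $C_i$ are pairwise nonisomorphic simple $H^*$-bimodules with endomorphism ring $k$. So $Y=\bigoplus M_i\ot C_i$ for subspaces $M_i\subset M$. These are $B$-submodules, so again $Y=M\ot U$.

In both cases $U$ is an $H^*$-subbimodule of $H$, that is, a subcoalgebra. Lemma \ref{gal}(1) gives $T_M=T(K)$ for $K=\ant^{-1}(U)$, and Lemma \ref{gal}(2) gives uniqueness.

The coaction embeds $W$ in the direct sum $W\ot H$ of copies of $H$, and $W(U)$ is the intersection of $W$ with $W\ot U$. The last assertion follows, because $\Psi$ preserves direct sums and intersections.
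\end{proof}

We call $S=A(K)$ the \emph{stabilizer} of $M$. If $H=kF$ is a group algebra, then $K$ is the group algebra of the usual inertia subgroup of $F$.

\begin{prop}\label{stab}
$K$ is a Hopf subalgebra of $H$, and $S$ is a subalgebra of $A$ containing $B$. The natural map $S\ot_BM\to T_M$ is bijective, and $SX_M\subset X_M$ for every $A$-module $X$.
\end{prop}

\begin{proof}
The bijectivity of $S\ot_BM\to T(K)=T_M$ is Lemma \ref{gal}(3). A copy of $M$ in an $A$-module $X$ has the form $f(1\ot M)$ with $f\in\Hom_A(T,X)$. Since $Sf(1\ot M)=f(T_M)\subset X_M$, we get $SX_M\subset X_M$.

From $1\ot M\subset T(K)$ we get $1\in K$. By Lemma \ref{gal}(2) we have $(A\ot1)\rho(S)=A\ot K$ and $(A\ot1)\rho(T_M)=T\ot K$. As $ST_M\subset T_M$, it follows that
$$T\ot K\supset(A\ot1)\rho(S)\rho(T_M)=(A\ot K)\rho(T_M)=T\ot KK .$$
So $K$ is a subbialgebra, and $S$ is a subalgebra containing $B$.

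It remains to prove $\ant(K)\subset K$, or equivalently $\ant(U)\subset U$. Let $W$ be a finite dimensional subcoalgebra of $U$, viewed as a right comodule. By Lemma \ref{socle}, ${}^WM$ is $M$-isotypic. Hence $T\ot W\cong A\ot_B{}^WM$ is a direct sum of copies of $T$ in ${}_A\M^H$.

Let $W^*$ be the dual comodule. Its coefficient space is $\ant(W)$, and for dual bases the element $\sum_jw_j\ot w^j$ of $W\ot W^*$ is coinvariant. Put $W'=W^*(U)$. Each morphism $g:T\ot W\to T$ in ${}_A\M^H$ gives a morphism
$$g':T\to T\ot W^*,\qquad g'(t)=\sum_jg(t\ot w_j)\ot w^j .$$
It sends $1\ot M$ into the $M$-socle of ${}^{W^*}M$, which lies in $T\ot W'$ by Lemma \ref{socle}. By $A$-linearity, $g'(T)\subset T\ot W'$.

So if $w\in W$ is annihilated by $W'$, then $g(T\ot w)=0$ for all $g$. The maps $g$ separate the points of $T\ot W$, whence $w=0$. Therefore $W'=W^*$, which means that $\ant(W)\subset U$.
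\end{proof}

\subsection{Clifford correspondence}
Since $S\ot_BM$ is $M$-isotypic, $\Mod(S|M)$ consists of the $S$-modules that are $M$-isotypic over $B$.

\begin{thm}\label{main}
Let $B\subset A$ be bi-Galois, for instance an extension of Hopf algebras, and let $M$ be a simple $B$-module. Assume \eqref{C}. Then
$$N\mapsto A\ot_SN,\qquad X\mapsto X_M$$
are inverse equivalences between $\Mod(S|M)$ and $\Mod(A|M)$. In particular, induction is a bijection $\Irr(S|M)\to\Irr(A|M)$.
\end{thm}

\begin{proof}
The functors are well defined by Proposition \ref{stab}. They are adjoint, since $\Hom_A(A\ot_SN,X)=\Hom_S(N,X_M)$ for $M$-isotypic $N$. Both commute with direct sums and are right exact. For the second functor this follows from Theorem \ref{dade} and the formula $X_M\cong M\ot_D\Hom_B(M,X)$.

By Proposition \ref{stab}, the unit is bijective at $S\ot_BM$ and the counit is bijective at $T$. Both categories are closed under submodules. Hence every object is the cokernel of a map between direct sums of copies of $S\ot_BM$, respectively of $T$. So the unit and the counit are always bijective. The simple objects of the two categories are the simple modules containing $M$.
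\end{proof}

For groups the ring $E$ is a crossed product over the inertia quotient. The next statement is the analogue of this fact; compare \cite[Theorem 3.6]{S2} for stable modules.

\begin{prop}\label{obstr}
$D\subset E$ is a $K$-Galois extension. In particular, if $D=k$, then $\Irr(A|M)$ is in bijection with the simple modules over a Galois object of $K$.
\end{prop}

\begin{proof}
As $M$ is cyclic, $\Hom_B(M,T\ot K)=E\ot K$. So for $e\in E$ there is a unique $e_0\ot e_1\in E\ot K$ such that $\rho(te)=t_0e_0\ot t_1e_1$ for all $t\in1\ot M$, and hence for all $t\in T$. This identity shows that $E$ is a $K$-comodule algebra. Its coinvariants are $\Hom_B(M,T^{\co H})=D$.

The Galois map $E\ot_DE\to E\ot K$, $e\ot e'\mapsto ee'_0\ot e'_1$, is left $E$-linear. Apply $T\ot_E-$ to it and use $M\ot_DE\cong T_M$. The result is the bijection $A\ot_BT(K)\to T\ot K$ of Lemma \ref{gal}(2). By Theorem \ref{dade} the Galois map is bijective.
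\end{proof}

\section{Extensions of Hopf algebras}\label{s4}

We return to an extension \eqref{ext}, and we continue to assume \eqref{C}.

\subsection{The Hopf stabilizer}
Following \cite{B1,B2}, for a subcoalgebra $C\subset A$ we make $C\ot M$ a $B$-module by
\begin{equation}\label{conj}
b(c\ot m)=c_1\ot\ant(c_2)bc_3m .
\end{equation}
Let $Z$ be the sum of all subcoalgebras $C$ for which this module is $M$-isotypic. In the semisimple case this is the stabilizer of \cite{B2}.

\begin{prop}\label{SZ}
\begin{enumerate}
\item $S$ is the largest left coideal of $A$ that preserves the $M$-socle of every $A$-module, and $\pi(S)=K$.
\item $Z$ is the largest subcoalgebra of $S$. It is a Hopf subalgebra containing $B$, and $Z=A(\pi(Z))$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By coassociativity $S$ is a left coideal, and it preserves $M$-socles by Proposition \ref{stab}. Conversely, let $V$ be a left coideal with $V(1\ot M)\subset T_M$. Take $v\in V$ and $0\neq t\in1\ot M$. Then $v_1\ot v_2t\in A\ot T(K)$, and so
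$$t\ot\bar v=\ant(v_1)v_2t\ot\bar v_3\in T\ot K .$$
Hence $\pi(V)\subset K$ and $V\subset S$. For the equality $\pi(S)=K$, apply $\eps\ot\id$ to $(A\ot1)\rho(S)=A\ot K$.

(2) The map $C\ot M\to C\ot T$, $c\ot m\mapsto c_1\ot(c_2\ot m)$, is $B$-linear for the action \eqref{conj} and the action on $T$. It is injective, because its composite with $c\ot t\mapsto c_1\ot\ant(c_2)t$ sends $c\ot m$ to $c\ot(1\ot m)$. So $C\ot M$ is $M$-isotypic if and only if $C(1\ot M)\subset T_M$. By the proof of (1), this means $C\subset S$, or equivalently $\pi(C)\subset K$.

Thus $Z$ is the largest subcoalgebra of $S$. The subcoalgebras $B$, $ZZ$ and $\ant(Z)$ map into $K$, so they lie in $Z$.

Clearly $Z\subset A(\pi(Z))$. The bijection $A\ot_BA(\pi(Z))\to A\ot\pi(Z)$ of Lemma \ref{gal}(2) sends $a\ant(z_1)\ot z_2$ to $a\ot\bar z$ for $z\in Z$. It is therefore already surjective on $A\ot_BZ$. Faithful flatness gives $Z=A(\pi(Z))$.
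\end{proof}

The adjoint coaction of $A$ induces a right coaction
$$\delta:H\to H\ot A,\qquad\delta(\bar a)=\bar a_2\ot\ant(a_1)a_3 .$$
It is well defined because replacing $a$ by $ba$, with $b\in B$, multiplies the right side by $\eps(b)$. It is trivial exactly when the extension is cocentral.

\begin{thm}\label{hopf}
The following are equivalent:
\begin{enumerate}
\item $A\ot_Z-:\Mod(Z|M)\to\Mod(A|M)$ is an equivalence;
\item $Z=S$, that is, $S$ is a Hopf subalgebra of $A$;
\item $\delta(K)\subset K\ot A$.
\end{enumerate}
They imply that induction is a bijection $\Irr(Z|M)\to\Irr(A|M)$. The converse holds if $A$ is finite dimensional and semisimple and $k$ is algebraically closed.
\end{thm}

\begin{proof}
By Theorem \ref{main}, (2) implies (1) and the bijection.

Assume (1). By Proposition \ref{SZ} and Lemma \ref{gal}(3), $Z\ot_BM\cong T(\pi(Z))$, which is $M$-isotypic. So $X\mapsto X_M$ is right adjoint to $A\ot_Z-$. The unit at $Z\ot_BM$ is the inclusion $T(\pi(Z))\subset T(K)$, and it must be bijective. Lemma \ref{gal}(2) gives $\pi(Z)=K$, and hence $Z=A(K)=S$.

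Since $K=\pi(S)$, (2) implies (3). Assume (3) and let $s\in S$. As $s_1\ot s_2\in A\ot S$, we have $s_1\ot\delta(\bar s_2)\in A\ot K\ot A$. Multiplying the outer factors gives
$$\bar s_1\ot s_2=\bar s_3\ot s_1\ant(s_2)s_4\in K\ot A .$$
This holds for all $s\in S$, and $S$ is a left coideal, so $s_1\ot\bar s_2\ot s_3\in A\ot K\ot A$. In other words $\Delta(s)\in S\ot A$. Thus $S$ is a subcoalgebra, and (2) holds.

Under the last hypotheses $Z$ is semisimple as well \cite{Mo}. Both categories in (1) are then semisimple, and their simple objects have endomorphism ring $k$. So the bijection implies (1).
\end{proof}

\begin{rem}
Consider the setting of \cite{B2}. Let $\alpha$ be the character of $M$, and let $\beta$ be the sum of the squares of the dimensions of the nonisomorphic simple constituents of the $B$-module $T$. Since $A$ is free over $B$ \cite{NZ}, Lemma \ref{gal}(2) gives $|S|=|B||K|$ and $|T_M|=|M||K|$. So $|K|$ is the multiplicity of $M$ in $T$. In \cite[\S2]{B2} this multiplicity is found to be $|A|\alpha(1)^2/(|B|\beta)$. Therefore
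$$|S|=\frac{|A|\,\alpha(1)^2}{\beta}.$$
This is the upper bound for $|Z|$ proved there. Moreover $|S|/|Z|=|K|/|\pi(Z)|$ is an integer by \cite{NZ}, so $|Z|$ divides that bound. The example in \cite[\S4]{B2} shows that $Z\neq S$ does occur.
\end{rem}

\subsection{Beyond cocentral extensions}
Let $C_\delta\subset A$ be the coefficient coalgebra of $\delta$. It is spanned by the elements $f(\bar a_2)\ant(a_1)a_3$ with $a\in A$ and $f\in H^*$.

\begin{lemma}\label{cent}
$C_\delta$ commutes elementwise with $B$. Moreover $h_2\ot\ant(h_1)h_3\in H\ot K$ for all $h\in H$.
\end{lemma}

\begin{proof}
For $a\in A$ and $b\in B$ we have $\overline{ab}=\eps(b)\bar a$. Applying $\delta$ gives
$$\bar a_2\ot\ant(b_1)\ant(a_1)a_3b_2=\eps(b)\,\bar a_2\ot\ant(a_1)a_3 .$$
So $\ant(b_1)cb_2=\eps(b)c$ for all $c\in C_\delta$, and therefore $cb=bc$. In particular $C_\delta$ preserves $M$-socles. By Proposition \ref{SZ}, $\pi(C_\delta)\subset K$, which is the second assertion.
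\end{proof}

Let $q:H\to H/HK^+$ be the projection. The next lemma is close to the flatness theorems of Chirvasitu and Kasprzak \cite[\S5]{CK}.

\begin{lemma}\label{dom}
For all $h\in H$ we have $q(h_1)\ot h_2=q(h_2)\ot h_1$. If $q(h_1)\ot h_2=q(1)\ot h$, then $h\in K$.
\end{lemma}

\begin{proof}
We have $q(xz)=\eps(z)q(x)$ for $x\in H$ and $z\in K$. So Lemma \ref{cent} gives
$$q(h_2)\ot h_1=q\bigl(h_1\ant(h_2)h_4\bigr)\ot h_3=q(h_1)\ot h_2 .$$

For the second assertion we use only that $K$ is a Hopf subalgebra with $h_2\ot\ant(h_1)h_3\in H\ot K$ for all $h$. After extending scalars we may therefore assume that $k$ is algebraically closed.

Let $Y\neq0$ be a right $K$-module and right $H$-comodule with $\rho(yz)=y_0z_1\ot y_1z_2$. Take a simple subcomodule $V\subset Y$, with matrix coefficients $c_{ij}$. These are linearly independent, and
$$\sum_{l,m}c_{lm}\ot\ant(c_{il})c_{mj}\in H\ot K .$$
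So all the products $\ant(c_{il})c_{mj}$ lie in $K$. Hence the diagonal coaction on $V^*\ot VK$ has coefficients in $K$. This makes $V^*\ot VK$ a Hopf module over $K$, so it is a free $K$-module. Thus the nonzero subobject $VK$ of $Y$ is projective over $K$. By transfinite induction, $Y$ is projective over $K$.

Taking $Y=H/K$, we obtain a right $K$-linear retraction $p:H\to K$. The map
$$H/HK^+\ot H\to H\ot_KH,\qquad q(x)\ot y\mapsto x_1\ot\ant(x_2)y,$$
is well defined. It turns the equation $q(h_1)\ot h_2=q(1)\ot h$ into $h\ot1=1\ot h$. Applying $x\ot y\mapsto p(x)y$ gives $h=p(h)\in K$.
\end{proof}

We regard $H^*$ as a subalgebra of $A^*$ through $\pi^*$.

\begin{thm}\label{centre}
Suppose that $\cZ(H^*)\subset\cZ(A^*)$. Then $Z=S$ for every simple $B$-module $M$ for which \eqref{C} holds. Hence induction from the Hopf subalgebra $Z$ is a bijection $\Irr(Z|M)\to\Irr(A|M)$.
\end{thm}

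\begin{proof}
By Lemma \ref{dom}, $fq\in\cZ(H^*)$ for every linear form $f$ on $H/HK^+$. The hypothesis then gives $q(\bar a_1)\ot a_2=q(\bar a_2)\ot a_1$ for all $a\in A$. Consequently
$$\{a\mid q(\bar a_1)\ot a_2=q(1)\ot a\}=\{a\mid a_1\ot q(\bar a_2)=a\ot q(1)\}.$$
Call this space $S'$. The first description shows that it is a right coideal, and that $\pi(S')\subset K$ by Lemma \ref{dom}. The second shows that it is a left coideal containing $S$. So $S'$ is a subcoalgebra, and $S\subset S'\subset Z$. Now apply Theorem \ref{hopf}.
\end{proof}

\begin{cor}
The conclusion of Theorem \ref{centre} holds whenever $B\cap C_\delta=k1$. In particular it holds for all cocentral extensions. It also holds for all extensions in which $B$ has trivial Hopf centre, that is, in which every subcoalgebra of $B$ lying in $\cZ(B)$ is contained in $k1$.
\end{cor}

\begin{proof}
Let $f\in\cZ(H^*)$, so that $f(h_2)\ant(h_1)h_3=f(h)1$ for all $h\in H$. For $a\in A$ put $c=f(\bar a_2)\ant(a_1)a_3\in C_\delta$. Then
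$$\bar c_1\ot c_2=f(\bar a_3)\ant(\bar a_2)\bar a_4\ot\ant(a_1)a_5=1\ot c,$$
so $c\in B\cap C_\delta$. If this intersection is $k1$, then $c=\eps(c)1=f(\bar a)1$. It follows that
$$f(\bar a_1)a_2=f(\bar a_3)a_1\ant(a_2)a_4=a_1f(\bar a_2),$$
which says that $f\in\cZ(A^*)$.

For a cocentral extension $C_\delta=k1$. In general $B\cap C_\delta$ is a subcoalgebra of $B$, and it lies in $\cZ(B)$ by Lemma \ref{cent}.
\end{proof}

\section{Two counterexamples}\label{s5}

\subsection{Condition \eqref{C} cannot be omitted}
The example comes from the familiar phenomenon of complex polarizations of real Lie algebras. Let $k=\mathbb R$. Let $\mathfrak g$ have basis $x_1,x_2,y,z_1,z_2$, with $[x_j,y]=z_j$ and all other brackets of basis elements zero. Let $\mathfrak n$ be the abelian ideal spanned by $y,z_1,z_2$. Then $B=U(\mathfrak n)\subset A=U(\mathfrak g)$ is a cocentral extension.

Let $M=\mathbb C$, with $y,z_1,z_2$ acting by $0,1,i$. This is a simple $B$-module with $D=\mathbb C$. We have $T=\mathbb C[x_1,x_2]$, where $z_1$ and $z_2$ act by $1$ and $i$, and $y$ acts by $-(\partial_1+i\partial_2)$. So $T_M=\mathbb C[w]$ with $w=x_1+ix_2$.

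Define $S$ by the property in Proposition \ref{SZ}(1), which makes sense without \eqref{C}. It is a subbialgebra of $U(\mathfrak g)$ containing $B$, so $S=U(\mathfrak s)$ for a Lie subalgebra $\mathfrak s\supset\mathfrak n$. No nonzero real combination of $x_1$ and $x_2$ lies in $\mathbb C[w]$. Hence $\mathfrak s=\mathfrak n$, $S=B$ and $\Irr(S|M)=\{M\}$. But $A\ot_SM=T$ is not simple, since $wT$ is a proper nonzero submodule.

Theorem \ref{dade} still applies. Here $E=\mathbb C[w]$, and $\Irr(A|M)$ consists of the modules $T/(w-c)T$ with $c\in\mathbb C$.

\subsection{One coaction is not enough}
Let $G$ be a finite group and $G_0$ a subgroup that is not normal, with normal closure $G_1$. Let $G_0$ act on $H=k^G$ by left translations, and put $A=k^G\rtimes G_0$ and $B=kG_0$. The comultiplication of $k^G$ makes $B\subset A$ a faithfully flat right $H$-Galois extension.

Let $M$ be the trivial $B$-module. Then $T=k^G$, and $T(C)=C$ for every subcoalgebra $C$. The socle $T_M$ is the space of functions on $G_0\backslash G$, which is not a subcoalgebra. So Lemma \ref{socle} fails.

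The largest subcoalgebra of $T_M$ is $C=k^{G/G_1}$, and $A(C)=k^{G/G_1}\ot kG_0$ has $[G:G_1]$ simple modules containing $M$. On the other hand, $A$ is a product of $[G:G_0]$ matrix algebras, and each of its simple modules restricts to the regular $B$-module. So $\Irr(A|M)$ has $[G:G_0]>[G:G_1]$ elements. Thus Theorem \ref{main} does not extend to all Hopf Galois extensions.

\end{document}
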